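# Irreducible components of the Engel varieties of matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k\geqslant 2$. The $k$-th Engel variety consists of the pairs $(x,y)$ of $n\times n$ matrices with $(\operatorname{ad}x)^k y=0$. We determine its irreducible components for all $k$ and $n$. They are indexed by multisets of partitions satisfying explicit linear inequalities. We also compute its dimension. This gives the exact size of the largest fibre of every Engel word map on $\mathfrak{sl}_n$, and its asymptotic size on the other classical Lie algebras.

## Introduction

Let $\mathbb F$ be an algebraically closed field of characteristic zero, $V$ a vector space of dimension $n\geqslant1$, and $\mathfrak g=\mathfrak{gl}(V)$. For $k\geqslant 1$, the $k$-th *Engel variety* is
$$\mathfrak E_k=\{(x,y)\in\mathfrak g\times\mathfrak g\mid(\operatorname{ad}x)^k y=0\}.$$
For $k=1$ it is the commuting variety, which is irreducible of dimension $n^2+n$ by Motzkin and Taussky [MT] and Gerstenhaber [Ge]. Richardson [Ri] extended this to reductive Lie algebras, and the nilpotent analogue was treated by Baranovsky [Ba] and Premet [Pr].

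For $k\geqslant2$, the equation was studied by Roth [Ro], and later by Dixon and Wong [DW], who describe its solutions $y$ for a given $x$. The variety $\mathfrak E_k$ is also the zero fibre of the Engel word map $(x,y)\mapsto(\operatorname{ad}x)^ky$, whose image is studied in [BGKP]. Glazer and Hendel [GH, §1.1.3] ask how large the fibres of a word map are. They call a word map on a simple Lie algebra $\mathfrak s$ *$\varepsilon$-flat* if all its fibres have codimension at least $\varepsilon\dim\mathfrak s$. For the $k$-th Engel word, their general bound gives $\varepsilon=(2\cdot10^5(k+1)^3)^{-1}$. To our knowledge, neither the components nor the dimension of $\mathfrak E_k$ were known in general, even for $k=2$. The aim of this paper is to determine both.

From now on $k\geqslant2$. For positive integers $a,b$, write
$$a\sim b\quad\text{if}\quad|a-b|<k<a+b\ \text{ and }\ a+b+k\text{ is odd}.$$
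For a partition $\lambda$ with $m_a$ parts equal to $a$, set
$$r_a=\sum_{b\sim a}m_b,\qquad s_a=m_a-r_a.$$
We call $\lambda$ *admissible* if

- **(A1)** $s_i+s_{i+1}+\dots+s_l\leqslant1$ whenever $1\leqslant i\leqslant l\leqslant k/2$;
- **(A2)** $s_a\leqslant2$ whenever $a>k/2$.

Let $\Lambda=\{\lambda^1,\dots,\lambda^q\}$ be a multiset of nonempty partitions of total size $n$. Denote by $\mathfrak E(\Lambda)$ the closure of the set of $(x,y)\in\mathfrak E_k$ such that $x$ has $q$ distinct eigenvalues, with Jordan types $\lambda^1,\dots,\lambda^q$.

**Theorem 1.** *The map $\Lambda\mapsto\mathfrak E(\Lambda)$ is a bijection from the multisets of nonempty admissible partitions of total size $n$ onto the irreducible components of $\mathfrak E_k$.*

Put $\kappa=\lfloor k/2\rfloor$. Let $\eta=1$ if $k$ is even and $\eta=0$ otherwise, and define
$$\gamma_k(n)=\min\Big\{z_1^2+\dots+z_\kappa^2+(1+\eta)z_{\kappa+1}^2\ \Big|\ z\in\mathbb Z^{\kappa+1},\ \textstyle\sum z_a=n\Big\}=\frac{2n^2}{k+1}+O(k).$$

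**Theorem 2.** *One has $\dim\mathfrak E_k=2n^2+1-\gamma_k(n)$. For $n\geqslant2$, the largest $\varepsilon$ such that the $k$-th Engel word is $\varepsilon$-flat on $\mathfrak{sl}_n$ is $(\gamma_k(n)-1)/(n^2-1)$. For each of the series $\mathfrak{sl}_n$, $\mathfrak{so}_n$ and $\mathfrak{sp}_n$, the largest such $\varepsilon$ tends to $2/(k+1)$ as $n\to\infty$.*

The first section shows that every component is of the form $\mathfrak E(\Lambda)$. It uses the stratification by the class of the first coordinate, as is customary for commuting varieties [Ri, Pr].

Section 2 contains the main inequality. It shows that an admissible $\mathfrak E(\Lambda)$ is at least as large as any other candidate that could contain it.

Section 3 eliminates the remaining candidates by moving a box in a Young diagram. Eliminations of this kind were carried out for the nilpotent commuting variety of a symmetric pair by Bulois [Bu, §4], using an equality of fibre dimensions. Here we construct explicit curves.

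Section 4 proves Theorem 2.

## 1. Generalities

A *module* is a finite-dimensional $\mathbb F[X]$-module. We let $X$ act on tensor products by $X\otimes1+1\otimes X$, and on spaces of linear maps by $y\mapsto Xy-yX$. We put $J_a=\mathbb F[X]/(X^a)$.

The symbol $e_\lambda$ denotes a nilpotent endomorphism of Jordan type $\lambda$. Partitions of the same integer are ordered by dominance: $\lambda\leqslant\mu$ if $\operatorname{rk}e_\lambda^a\leqslant\operatorname{rk}e_\mu^a$ for all $a$. The sum $\mu+\nu$ is taken row by row, so its columns are those of $\mu$ together with those of $\nu$.

### 1.1 Tensor products of Jordan blocks

Recall the Clebsch–Gordan formula
$$\operatorname{Hom}_{\mathbb F}(J_b,J_a)\cong J_a\otimes J_b\cong\bigoplus_d J_d^{\,N(a,b,d)}.$$
Here $N(a,b,d)=1$ if $|a-b|<d<a+b$ and $a+b+d$ is odd, and $N(a,b,d)=0$ otherwise. The function $N$ is symmetric in its three arguments, and $J_a\otimes J_b$ has $\min(a,b)$ blocks. The relation $a\sim b$ means $N(a,b,k)=1$. We shall use the following cases:
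$$\begin{aligned}&a\sim a\iff k\text{ is odd and }a>\kappa,\\&a\sim a+1\iff k\text{ is even and }a\geqslant\kappa,\\&a\not\sim b\ \text{ if }a+b\leqslant k.\end{aligned}\tag{1.1}$$

For $j\geqslant1$, let $g_j(a,b)$ be the dimension of the kernel of $X^j$ on $J_a\otimes J_b$. It equals $\sum_dN(a,b,d)\min(d,j)$, which is the number of blocks of $J_a\otimes J_b\otimes J_j$.

**Definition 1.1.** For a partition $\lambda$, put
$$h_j(\lambda)=\dim\ker(\operatorname{ad}e_\lambda)^j=\sum_{i,i'}g_j(\lambda_i,\lambda_{i'}).$$
The *excess* of $\lambda$ is $f(\lambda)=h_k(\lambda)-h_1(\lambda)$.

**Lemma 1.2.** *If $\mu$ and $\nu$ are nonempty, then $f(\mu+\nu)\geqslant f(\mu)+f(\nu)+1$.*

*Proof.* Since $g_1(\lambda_i,\lambda_{i'})=\lambda_{\max(i,i')}$, the function $h_1$ is additive.

Consider the action of $X^k$ on the linear maps from $\mathbb F[X]/(X^b(X-t)^{b'})$ to $\mathbb F[X]/(X^a(X-t)^{a'})$. Its kernel has dimension $g_k(a,b)+g_k(a',b')$ for $t\neq0$, and $g_k(a+a',b+b')$ for $t=0$. By semicontinuity,
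$$g_k(a+a',b+b')\geqslant g_k(a,b)+g_k(a',b').$$
Apply this to every pair of rows. It remains to find one strict inequality.

We have $g_k(a,a)=\sum_{j=1}^a\min(2j-1,k)$. For $a=b=\mu_1$ and $a'=b'=\nu_1$, the difference between the two sides is therefore
$$\sum_{j=1}^{a'}\big(\min(2a+2j-1,k)-\min(2j-1,k)\big)\geqslant\min(3,k)-1\geqslant1.\qquad\square$$

### 1.2 Parametrisation by decomposition classes

Let $D_\Lambda$ be the set of $x\in\mathfrak g$ having $q$ distinct eigenvalues, with Jordan types $\lambda^1,\dots,\lambda^q$. These sets form a finite partition of $\mathfrak g$ into constructible subsets, and
$$\dim D_\Lambda=n^2-\sum_jh_1(\lambda^j)+q.$$

Let $x\in D_\Lambda$ have generalised eigenspaces $V_1,\dots,V_q$. Since $\operatorname{ad}x$ is invertible on $\operatorname{Hom}(V_i,V_j)$ for $i\ne j$,
$$\ker(\operatorname{ad}x)^k=\bigoplus_jK_j,\qquad K_j=\ker(\operatorname{ad}e_{\lambda^j})^k\subset\mathfrak{gl}(V_j).$$
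Thus the part of $\mathfrak E_k$ above $D_\Lambda$ is the image of an irreducible variety, namely the product of $\mathrm{GL}(V)$, the set of $q$-tuples of distinct scalars, and $\bigoplus K_j$. Hence $\mathfrak E(\Lambda)$ is irreducible and
$$\dim\mathfrak E(\Lambda)=n^2+\sum_{\lambda\in\Lambda}\big(f(\lambda)+1\big).\tag{1.2}$$

Disjoint nonempty constructible sets have different closures, so the $\mathfrak E(\Lambda)$ are pairwise distinct. They are finite in number and cover $\mathfrak E_k$. The components of $\mathfrak E_k$ are therefore the maximal ones among them.

### 1.3 Reduction to a single eigenvalue

The next lemma is part of the known description of the closures of decomposition classes [Bo]. We include a proof.

**Lemma 1.3.** *Suppose that $D_\Lambda$ meets $\overline{D_{\Lambda'}}$. Then $\Lambda'$ can be divided into $q$ packets such that the sum $\nu^j$ of the $j$-th packet satisfies $\lambda^j\leqslant\nu^j$.*

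*Proof.* Write $\Lambda'=\{\mu^1,\dots,\mu^{q'}\}$. Let $Z\subset\mathfrak g\times\mathbb F^{q'}$ be the set of $(x,z)$ such that $x$ has characteristic polynomial $\prod_i(X-z_i)^{|\mu^i|}$ and
$$\dim\ker\prod_i(x-z_i)^{a_i}\geqslant\sum_i\dim\ker e_{\mu^i}^{a_i}\quad\text{for all }a_1,\dots,a_{q'}\geqslant0.$$
This set is closed and finite over $\mathfrak g$. Its image is therefore closed, and it contains $D_{\Lambda'}$. So there is a point $(x,z)\in Z$ with $x\in D_\Lambda$.

Let $\zeta_j$ be the eigenvalue of $x$ of type $\lambda^j$. The $j$-th packet consists of the $\mu^i$ with $z_i=\zeta_j$. Then $|\nu^j|=|\lambda^j|$.

Given $a$, choose integers $a_i$ of sum $a$, zero outside this packet, such that the first $a_i$ columns of the $\mu^i$ together form the first $a$ columns of $\nu^j$. We obtain $\dim\ker e_{\lambda^j}^a\geqslant\dim\ker e_{\nu^j}^a$, as required. $\square$

**Proposition 1.4.** *Suppose that every $\lambda\in\Lambda$ satisfies $f(\mu)\leqslant f(\lambda)$ for all $\mu\geqslant\lambda$. Then $\mathfrak E(\Lambda)$ is an irreducible component of $\mathfrak E_k$.*

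*Proof.* If $\mathfrak E(\Lambda)\subset\mathfrak E(\Lambda')$, then $D_\Lambda\subset\overline{D_{\Lambda'}}$. Lemmas 1.2 and 1.3 give
$$\sum_{\mu\in\Lambda'}(f(\mu)+1)\leqslant\sum_j(f(\nu^j)+1)\leqslant\sum_j(f(\lambda^j)+1).$$
By (1.2), $\dim\mathfrak E(\Lambda')\leqslant\dim\mathfrak E(\Lambda)$. The inclusion is therefore an equality. $\square$

## 2. Admissible partitions

We work with finitely supported sequences $c=(c_a)_{a\geqslant1}$, with the convention $c_0=0$ and the usual scalar product $\langle\,,\rangle$. Inequalities between sequences are understood termwise. Define
$$(Uc)_a=\sum_{b\sim a}c_b,\qquad(Ac)_a=c_{a-1}+c_{a+1},\qquad C=2-A.$$
On the multiplicity sequences of nilpotent modules, $U$ and $A$ are the tensor products with $J_k$ and $J_2$. These two operators therefore commute. They are symmetric and have nonnegative coefficients. With the notation of the introduction, $s=(1-U)m$.

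### 2.1 Variation of the excess

**Lemma 2.1.** *Let $\lambda$ and $\mu$ be partitions of the same integer, with multiplicities $m$ and $m'$. Put $c_a=\operatorname{rk}e_\mu^a-\operatorname{rk}e_\lambda^a$. Then $m'=m-Cc$ and*
$$f(\mu)-f(\lambda)=\langle m+m',(1-U)c\rangle.$$

*Proof.* The first equality follows from $m_a=\operatorname{rk}e_\lambda^{a-1}-2\operatorname{rk}e_\lambda^a+\operatorname{rk}e_\lambda^{a+1}$.

Put $B(w,w')=\sum_{a,b}\min(a,b)w_aw'_b$. When $w$ and $w'$ are the multiplicities of two nilpotent modules, $B(w,w')$ is the number of blocks of their tensor product. Hence the bilinear form $B((U-1)w,w')$ is symmetric, and $f(\lambda)=B((U-1)m,m)$. It follows that
$$f(\mu)-f(\lambda)=B\big((U-1)(m+m'),\,m'-m\big)=B\big((1-U)(m+m'),\,Cc\big).$$
Finally $\sum_b\min(a,b)(Cc)_b=c_a$, so $B(w,Cc)=\langle w,c\rangle$. The symmetry of $U$ gives the formula. $\square$

### 2.2 The main inequality

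The right-hand side of Lemma 2.1 is a quadratic function of $c$ which is not concave in general. We bound it by keeping only the indices $a$ at which $c_a$ exceeds the sum of the neighbouring values for the relation $\sim$.

**Proposition 2.2.** *Let $\lambda\leqslant\mu$, and let $s$ be the sequence attached to $\lambda$. There is a finitely supported sequence $p$ of nonnegative integers such that*
$$f(\mu)-f(\lambda)\leqslant2\sum_{a\leqslant\kappa}s_ap_a-Q(p)+\sum_{a>\kappa}(2s_ap_a-4p_a^2),$$
*where*
$$Q(p)=p_1^2+\sum_{a=1}^{\kappa-1}(p_a-p_{a+1})^2+(1+\eta)p_\kappa^2.$$

*Proof.* Keep the notation of Lemma 2.1, so that $c\geqslant0$. Put $\theta=(1-U)c$ and $p_a=\max(\theta_a,0)$.

If $p_a>0$ and $b\sim a$, then
$$p_a=c_a-(Uc)_a\leqslant c_a-c_b,\tag{2.1}$$
so $c_a>c_b$. Consequently
$$p_ap_b=0\quad\text{whenever }a\sim b,\text{ including the case }a=b.\tag{2.2}$$

We claim that
$$\theta\leqslant(1-U)p.\tag{2.3}$$
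At an index $b$ with $(Up)_b=0$, this just says $\theta_b\leqslant p_b$. Suppose that $(Up)_b>0$. Then $p_b=0$ by (2.2). Sum (2.1) over the nonempty set of $a\sim b$ with $p_a>0$. Since $c\geqslant0$, we get
$$(Up)_b\leqslant(Uc)_b-c_b=-\theta_b.$$
This proves (2.3).

The sequence $m+m'=2m-Cc$ is nonnegative, and $C$ commutes with $U$. Lemma 2.1 and (2.3) thus give
$$f(\mu)-f(\lambda)\leqslant\langle 2m-Cc,(1-U)p\rangle=2\langle s,p\rangle-\langle\theta,Cp\rangle.$$
We have $\langle\theta,p\rangle=\langle p,p\rangle$ and $Ap\geqslant0$. A second use of (2.3) gives
$$\langle\theta,Cp\rangle=2\langle p,p\rangle-\langle\theta,Ap\rangle\geqslant\langle p,Cp\rangle+\langle Up,Ap\rangle.$$

It remains to estimate the last two terms. By (1.1) and (2.2), if $k$ is odd then $p_a=0$ for all $a>\kappa$. For either parity of $k$, we have $p_ap_{a+1}=0$ for all $a\geqslant\kappa$. Hence
$$\langle p,Cp\rangle=p_1^2+\sum_{a=1}^{\kappa-1}(p_a-p_{a+1})^2+p_\kappa^2+2\sum_{a>\kappa}p_a^2.$$

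The quadratic form $\langle Up,Ap\rangle$ has nonnegative coefficients. The coefficient of $p_a^2$ is the number of positive integers $b\in\{a-1,a+1\}$ with $b\sim a$. For even $k$, this number is $1$ when $a=\kappa$ and $2$ when $a>\kappa$. For either parity we therefore have
$$\langle Up,Ap\rangle\geqslant\eta p_\kappa^2+2\sum_{a>\kappa}p_a^2.$$
Combining these estimates proves the proposition. $\square$

**Corollary 2.3.** *If $\lambda$ is admissible and $\mu\geqslant\lambda$, then $f(\mu)\leqslant f(\lambda)$.*

*Proof.* For $a>\kappa$, condition (A2) gives $2s_ap_a-4p_a^2\leqslant4p_a(1-p_a)\leqslant0$, because $p_a$ is an integer.

The sequence $(p_1,\dots,p_\kappa)$ is the sum of the indicator functions of the maximal intervals of the sets $\{a\leqslant\kappa\mid p_a\geqslant h\}$, for $h\geqslant1$. The total number $\rho$ of these intervals satisfies
$$2\rho=p_1+\sum_{a=1}^{\kappa-1}|p_a-p_{a+1}|+p_\kappa\leqslant Q(p).$$
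By (A1), $\sum_{a\leqslant\kappa}s_ap_a\leqslant\rho$. The bound in Proposition 2.2 is thus nonpositive. $\square$

**Consequence.** By Proposition 1.4, $\mathfrak E(\Lambda)$ is an irreducible component whenever all the members of $\Lambda$ are admissible.

## 3. Elimination of the non-admissible partitions

Fix $\lambda$ and $e=e_\lambda$. In this section $V$ is the space on which $e$ acts. We write
$$V=\bigoplus_bJ_b\otimes M_b,\qquad\dim M_b=m_b.$$

**Definition 3.1.** An element $y\in\ker(\operatorname{ad}e)^k$ *deforms* if there is a polynomial curve $t\mapsto(e_t,y_t)$ with the following properties:

- $(e_0,y_0)=(e,y)$ and $(\operatorname{ad}e_t)^ky_t=0$ for all $t$;
- for $t\ne0$, the element $e_t$ is nilpotent and not conjugate to $e$.

**Lemma 3.2.** *Suppose that the elements which deform are dense in $\ker(\operatorname{ad}e)^k$. If $\lambda\in\Lambda$, then $\mathfrak E(\Lambda)$ is not an irreducible component.*

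*Proof.* Use such a curve on the generalised eigenspace of type $\lambda$, keeping the eigenvalues and the other blocks fixed. This shows that a dense subset of $\mathfrak E(\Lambda)$ lies in $\bigcup_{\Lambda'\neq\Lambda}\mathfrak E(\Lambda')$. Being irreducible, $\mathfrak E(\Lambda)$ is contained in one of these $\mathfrak E(\Lambda')$, and it is distinct from it. $\square$

**Lemma 3.3.** *If $\lambda$ is not admissible, one of the following holds.*

*(a) Either $s_a\geqslant2$ for some $a\leqslant\kappa$, or $s_a\geqslant3$ for some $a>\kappa$.*

*(b) There are $i<l\leqslant\kappa$ such that $s_i=s_l=1$ and $s_a=0$ for $i<a<l$.*

*Proof.* Suppose that (a) fails. Then (A1) fails on some minimal interval $[i,l]$, and $i<l$. Cut this interval into two nonempty subintervals in any way. The sum of the $s_a$ is at most $1$ on each piece, and at least $2$ in total. Both sums thus equal $1$ for every cut, which gives (b). $\square$

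### 3.1 The case of a single length

**Proposition 3.4.** *In case (a), every element of $\ker(\operatorname{ad}e)^k$ deforms.*

*Proof.* Let $u\in M_a$ and $v\in M_a^*$ be nonzero, with $v(u)=0$. They will be chosen at the end. Put $\tau=u\otimes v\in\operatorname{End}(M_a)$, extended by zero on the other $M_b$, and set
$$e_t=e+t\,(1\otimes\tau).$$
For $t\ne0$, this element is nilpotent. By the formula for $J_a\otimes J_2$, its type is obtained from $\lambda$ by replacing two parts $a,a$ with $a+1,a-1$.

Decompose each $\operatorname{Hom}_{\mathbb F}(J_{b'},J_b)$ into blocks. Then $\mathfrak{gl}(V)$ is a direct sum of spaces
$$J_d\otimes W,\qquad W=\operatorname{Hom}(M_{b'},M_b),\quad N(b,b',d)=1.$$
On such a space, $\operatorname{ad}e_t$ acts as $X+t\sigma$, where $\sigma(w)=\tau w-w\tau$. We have $\sigma^3=0$, and $\sigma^2=0$ unless $b=b'=a$. In that last case,
$$\sigma^2(w)=-2\,v(wu)\,\tau.\tag{3.1}$$
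It suffices to deform the component of $y$ in each summand $J_d\otimes W=W[X]/(X^d)$. We still denote this component by $y$.

*Suppose $d<k$.* Since
$$(X+t\sigma)^k=X^k+kt\,X^{k-1}\sigma+\binom k2t^2X^{k-2}\sigma^2,$$
we can take $y_t=y$ if $d\leqslant k-2$. We can also do so if $d=k-1$ and $\sigma^2$ kills the constant term of $y$.

*Suppose $d\geqslant k$.* Write $y=X^{d-k}g$ with $g=g_0+g_1X+\dots\in W[X]$. In $W[X,X^{-1}]$, consider
$$y_t=X^d(X+t\sigma)^{-k}g=\Big(X^{d-k}-kt\,X^{d-k-1}\sigma+\binom{k+1}2t^2X^{d-k-2}\sigma^2\Big)g.$$
If this is a polynomial in $X$, its class modulo $X^d$ is killed by $(X+t\sigma)^k$ and equals $y$ at $t=0$. It is a polynomial in each of the following cases:

- $d\geqslant k+2$;
- $d=k+1$ and $\sigma^2g_0=0$;
- $d=k$, $\sigma^2=0$ on $W$, and $\sigma g_0=0$.

We now count the conditions imposed on $(u,v)$.

The summands with $d=k$ are those with $b\sim b'$. Since $s_a>0$, we have $a\not\sim a$, so $\sigma^2=0$ on all these summands. The condition $\sigma g_0=0$ reads $v\circ g_0=0$ if $b=a$, and $g_0(u)=0$ if $b'=a$. It is empty otherwise. In total we obtain $r_a$ linear equations on $v$ and $r_a$ linear equations on $u$. They confine $([u],[v])$ to a product of two projective spaces, each of dimension at least $s_a-1$.

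By (3.1), the summands with $d=k\pm1$ contribute at most two bilinear equations. If $a\leqslant\kappa$, they contribute at most one, because $N(a,a,k+1)=0$. We must add the equation $v(u)=0$.

Thus, if $a\leqslant\kappa$, there are at most two bilinear equations on a product of dimension at least $2$. If $a>\kappa$, there are at most three on a product of dimension at least $4$. These equations are hyperplane sections in the Segre embedding, so they have a common solution. $\square$

### 3.2 The case of an interval

**Proposition 3.5.** *In case (b), the elements which deform are dense in $\ker(\operatorname{ad}e)^k$.*

*Proof.* Put $I=[i,l]$. Write $V=V'\oplus V''$, where $V'=\bigoplus_{a\in I}J_a\otimes M_a$ and $V''$ is the sum of the other terms. Let $e'$ and $e''$ be the restrictions of $e$. We identify
$$M=\bigoplus_{a\in I}M_a$$
both with the space of generators $\bigoplus 1\otimes M_a\subset V'$ and with the quotient $V'/e'V'$.

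Let $u=\sum u_a\in M$ and $v\in M^*$ satisfy $u_l\neq0$, $v\neq0$ and $v(u)=0$. We view $v$ as a linear form on $V'$ with $v\circ e'=0$. Put
$$e'_t=e'+t\,u\otimes v,\qquad e_t=e'_t\oplus e''.$$
By induction,
$$(e'_t)^b=e'^{\,b}+t\,(e'^{\,b-1}u)\otimes v\qquad(b\geqslant1).\tag{3.2}$$
In particular $(e'_t)^{l+1}=0$. For $t\neq0$ we have $(e'_t)^l\neq0$, whereas $e'^{\,l}=0$. So $e_t$ is nilpotent and not conjugate to $e$.

The four blocks of $y$ in the decomposition $V'\oplus V''$ satisfy independent equations. The block in $\operatorname{End}(V'')$ is kept constant. We examine the other three.

*The block in $\operatorname{End}(V')$.* This block $y'$ is arbitrary, since $k\geqslant2l$. By (3.2), $(\operatorname{ad}e'_t)^ky'$ is zero if $k>2l$. If $k=2l$, it is a multiple of $(e'_t)^l\,y'\,(e'_t)^l$. In both cases $y'$ can be kept constant provided that
$$v(y'e'^{\,l-1}u)=0.\tag{3.3}$$

*The block in $\operatorname{Hom}(V'',V')$.* For any module structure on $V'$, the elements $y''$ killed by $X^k$ correspond bijectively to the module homomorphisms $V''\otimes J_k\to V'$. The correspondence sends $y''$ to the map $z\otimes X^j\mapsto(X^j\cdot y'')(z)$, and its inverse is restriction to $V''\otimes1$.

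Decompose $V''\otimes J_k$ into blocks. A homomorphism is then given by one vector $w\in\ker e'^{\,b}$ for each block $J_b$, and these vectors are arbitrary. By (1.1), no two elements of $I$ are related by $\sim$. Hence, for $b\in I$, there are exactly $r_b$ blocks $J_b$.

By (3.2), the vector $w$ stays in $\ker(e'_t)^b$ if $b>l$ or if $v(w)=0$. The latter condition is automatic for $b<i$, since then $\ker e'^{\,b}\subset e'V'$. So this block of $y$ extends polynomially in $t$ provided that
$$v(\operatorname{im}\alpha)=0,\tag{3.4}$$
where $\alpha:\bigoplus_{b\in I}\mathbb F^{r_b}\to M$ records the classes of the vectors $w$. As $y$ varies, $\alpha$ is an arbitrary linear map such that $\alpha(\mathbb F^{r_b})\subset\bigoplus_{a\leqslant b}M_a$ for all $b\in I$.

*The block in $\operatorname{Hom}(V',V'')$.* Apply the same description to the transpose. This block is given by one linear form $\xi$ on $V'$, with $\xi\circ e'^{\,b}=0$, for each block $J_b$ of $V''^*\otimes J_k$. By (3.2), we need a polynomial family $\xi_t$ with $\xi_0=\xi$ and
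$$\xi_t\circ e'^{\,b}+t\,\xi_t(e'^{\,b-1}u)\,v=0.$$

For $b>l$, take $\xi_t=\xi$.

For $b<i$, choose a linear form $\omega$ with $\omega\circ e'^{\,b}=v$ and $\omega(e'^{\,b-1}M)=0$. It exists because every block of $V'$ has size greater than $b$. Then take $\xi_t=\xi-t\,\xi(e'^{\,b-1}u)\,\omega$.

For $b\in I$, we can take $\xi_t=\xi$ provided that $\xi(e'^{\,b-1}u)=0$. We write these last conditions as
$$\beta(u)=0,\qquad\beta=(\beta_b)_{b\in I}:M\to\bigoplus_{b\in I}\mathbb F^{r_b}.\tag{3.5}$$
As $y$ varies, $\beta$ is an arbitrary linear map such that $\beta_b(M_a)=0$ for $a<b$.

*Choice of $u$ and $v$.* The data $\beta$, $\alpha$ and $y'$ come from different blocks of $y$. We choose them successively in nonempty open sets, which produces a dense set of elements $y$. Recall that $m_b=r_b$ for $i<b<l$, and $m_b=r_b+1$ for $b\in\{i,l\}$.

First choose $\beta$ with all the maps $\beta_b|_{M_b}$ surjective. There is a nonzero vector $u^0\in M_i\cap\ker\beta$. There is also a vector $u^1\in\ker\beta$ with $u^1_l\ne0$: take $u^1_l$ nonzero in $\ker(\beta_l|_{M_l})$, and solve for the other components in decreasing order.

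Next choose $\alpha$ with all its diagonal blocks $\mathbb F^{r_b}\to M_b$ injective, and with $u^0\notin\alpha(\mathbb F^{r_i})$. This is possible since $r_i<m_i$. By triangularity, $M_i\cap\operatorname{im}\alpha=\alpha(\mathbb F^{r_i})$, so $u^0\notin\operatorname{im}\alpha$. Moreover $\operatorname{im}\alpha$ has codimension $2$ in $M$.

Finally choose $y'$ such that the class $\bar w\in M$ of $y'e'^{\,l-1}u^1$ lies outside $\operatorname{im}\alpha+\mathbb Fu^0$. This is possible since $e'^{\,l-1}u^1\neq0$.

There is then a form $v\in M^*$ which vanishes on $\operatorname{im}\alpha+\mathbb F\bar w$ and satisfies $v(u^0)=1$. Put $u=u^1-v(u^1)u^0$. Then $v(u)=0$. Since $i<l$, we have $u_l=u_l^1\ne0$ and $e'^{\,l-1}u=e'^{\,l-1}u^1$. Conditions (3.3), (3.4) and (3.5) all hold, so $y$ deforms. $\square$

**Consequence.** If $\Lambda$ has a non-admissible member, then $\mathfrak E(\Lambda)$ is not an irreducible component. Together with Sections 1.2 and 2, this proves Theorem 1.

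## 4. The dimension

### 4.1 The linear case

**Proposition 4.1.** *The largest excess of a partition of $n$ is $n^2-\gamma_k(n)$.*

*Proof.* Apply Proposition 2.2 to $\lambda=(1^n)$, which has excess zero and lies below every partition $\mu$ of $n$. Here $s_1=n$, $s_k=-n$, and all other $s_a$ vanish. The terms with $a>\kappa$ are nonpositive, so
$$f(\mu)\leqslant2np_1-Q(p)=n^2-\Big((n-p_1)^2+\sum_{a=1}^{\kappa-1}(p_a-p_{a+1})^2+(1+\eta)p_\kappa^2\Big).$$
The integers $n-p_1,\ p_1-p_2,\ \dots,\ p_{\kappa-1}-p_\kappa,\ p_\kappa$ have sum $n$. Hence $f(\mu)\leqslant n^2-\gamma_k(n)$.

Conversely, let $z_1\geqslant\dots\geqslant z_{\kappa+1}\geqslant0$ have sum $n$. Let $\mu$ be the partition with these column lengths, and put $e=e_\mu$. Then $h_1(\mu)=\sum z_a^2$ and $e^{\kappa+1}=0$.

If $k$ is odd, $(\operatorname{ad}e)^k=0$. If $k$ is even, $(\operatorname{ad}e)^k$ is a nonzero multiple of $y\mapsto e^\kappa ye^\kappa$, which has rank $z_{\kappa+1}^2$. Thus
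$$f(\mu)=n^2-\big(z_1^2+\dots+z_\kappa^2+(1+\eta)z_{\kappa+1}^2\big).\tag{4.1}$$

A vector realising $\gamma_k(n)$ has no negative entry, since transferring a unit from a positive entry to a negative one would lower the sum. It can be rearranged in nonincreasing order, because the last weight is the largest. So the bound is attained. $\square$

By (1.2) and Lemma 1.2, the largest dimension of an $\mathfrak E(\Lambda)$ is reached when $\Lambda$ has a single member. Therefore
$$\dim\mathfrak E_k=2n^2+1-\gamma_k(n).$$

The Engel word map is homogeneous. The locus where its fibres have local dimension at least a given integer is closed and stable under scalars, so it contains the origin if it is nonempty. The zero fibre is thus a fibre of largest dimension, for any Lie algebra.

The variety $\mathfrak E_k$ is the product of $\mathbb F^2$ with the zero fibre for $\mathfrak{sl}_n$. That fibre therefore has codimension $\gamma_k(n)-1$ in $\mathfrak{sl}_n\times\mathfrak{sl}_n$. This proves the assertions of Theorem 2 about $\mathfrak{sl}_n$.

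### 4.2 The orthogonal and symplectic cases

**Proposition 4.2.** *For $\mathfrak s=\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$, the zero fibre of the $k$-th Engel word map has codimension $n^2/(k+1)+O_k(n)$ in $\mathfrak s\times\mathfrak s$.*

*Proof.* For $x\in\mathfrak s$, let $h_j^{\mathfrak s}(x)$ and $h_j(x)$ be the dimensions of the kernels of $(\operatorname{ad}x)^j$ in $\mathfrak s$ and in $\mathfrak{gl}(V)$.

As a module for $x$, the algebra $\mathfrak s$ is $\bigwedge^2V$ or $S^2V$, and $\mathfrak{gl}(V)$ is $V\otimes V$. Decompose $V$ into Jordan blocks $B_i$. The exterior and symmetric squares differ only in the terms coming from the $B_i\otimes B_i$. The kernel of $X^j$ on $B_i\otimes B_i$ has dimension at most $j\dim B_i$. Hence
$$|2h_j^{\mathfrak s}(x)-h_j(x)|\leqslant jn.$$

Each characteristic polynomial is shared by only finitely many adjoint orbits of $\mathfrak s$. The locus where $h_1^{\mathfrak s}=h$ thus has dimension at most $\dim\mathfrak s-h+n$, and it is a union of orbits of dimension $\dim\mathfrak s-h$. Stratifying $\mathfrak s$ by the values of $h_1^{\mathfrak s}$ and $h_k^{\mathfrak s}$, we find that the zero fibre has dimension
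$$\dim\mathfrak s+\tfrac12\max_{x\in\mathfrak s}\big(h_k(x)-h_1(x)\big)+O_k(n).$$

By Lemma 1.2 and Proposition 4.1, this maximum is at most $n^2-\gamma_k(n)$.

For the opposite inequality, start from the optimal partition $\mu$ in the proof of Proposition 4.1. For each $a\geqslant2$ of odd multiplicity, replace one part $a$ with $a$ parts equal to $1$. The result is the Jordan type of a nilpotent element of $\mathfrak s$. Its columns differ from those of $\mu$ by $O_k(1)$, so by (4.1) its excess is $n^2-\gamma_k(n)+O_k(n)$.

Since $\dim\mathfrak s=n^2/2+O(n)$, the proposition follows. $\square$

**Consequence.** The ratio of this codimension to $\dim\mathfrak s$ tends to $2/(k+1)$. This completes the proof of Theorem 2.

## Conclusion

The admissibility conditions are particularly simple in the following cases.

- **$k=2$.** They read $m_1\leqslant m_2+1$ and $m_a\leqslant m_{a-1}+m_{a+1}+2$ for $a\geqslant2$. The variety defined by $[x,[x,y]]=0$ has dimension $n^2+1+\lfloor n^2/3\rfloor$.
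- **$k$ odd.** Condition (A2) is automatic by (1.1). For $k=3$, the only condition is $m_1\leqslant m_3+1$.
- **$k\geqslant2n-2$.** The nonempty admissible partitions of size at most $n$ are those with one row. The components are then indexed by the partitions of $n$.

If $A_k(d)$ is the number of admissible partitions of $d$, the number of components of $\mathfrak E_k$ is the coefficient of $t^n$ in $\prod_{d\geqslant1}(1-t^d)^{-A_k(d)}$. The table gives the number of components, followed by $\dim\mathfrak E_k$.

| | $n=2$ | $n=3$ | $n=4$ | $n=5$ |
|---|---|---|---|---|
| $k=2$ | 2; 6 | 4; 13 | 9; 22 | 15; 34 |
| $k=3$ | 2; 7 | 4; 14 | 8; 25 | 15; 38 |
| $k=4$ | 2; 7 | 3; 15 | 6; 26 | 10; 41 |

These results concern the reduced varieties. We have not studied the scheme structure of the fibres, nor classified their components outside type A.
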